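\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mU}{\mathsf u}
\newcommand{\mV}{\mathsf v}

\title{Asymptotics of star-Toeplitz determinants\\ without regularisation of the symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Fagotti and Mari\'c on determinants of large matrices with exponentially decaying off-diagonal elements and no Toeplitz structure. Their strong Szeg\H{o} formula is reduced to one Fredholm determinant, which involves a single factorization at a time. This removes the regularisation of the symbol from both the proof and the hypotheses. Their expansion for slowly varying symbols is obtained independently, to all orders, by integrating Jacobi's formula with an explicit approximate inverse. One clause of the latter theorem has to be read as allowing nested Wiener--Hopf projections: we show that it fails otherwise.
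\end{abstract}

\noindent\textbf{Keywords:} determinant, Szeg\H{o} limit theorem, Moyal product, Wiener--Hopf factorization

\tableofcontents

\section{Introduction}

Many observables of a free-fermion chain are determinants of finite sections of an infinite matrix. In a homogeneous state the sections are Toeplitz, and the strong Szeg\H{o} theorem describes their determinants. In a trap, or after an inhomogeneous quench, the elements still tend to decay away from the main diagonal, but they are no longer constant along the diagonals.

Fagotti and Mari\'c~\cite{FM} call such matrices star-Toeplitz and prove two main theorems about them. The first \cite[Theorem~2.2]{FM} writes the logarithm of the determinant as a bulk trace plus two corner terms. Its proof starts from a Borodin--Okounkov--Case--Geronimo identity and approximates the symbol, in a local norm, by symbols whose factors have trace-class logarithms. The existence of this regularisation is a hypothesis. The second \cite[Theorem~2.3]{FM} is an asymptotic expansion for slowly varying symbols. It is deduced from the first by expanding the factorizations, the resolvent, the star logarithm and the Baker--Campbell--Hausdorff (BCH) series, and then fixing a gauge.

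Here each theorem receives a direct proof. For the first, we compare each of the two factorizations separately with the logarithm of the matrix. A single factorization can be scaled down to the identity, where the comparison is the trace of a commutator, so no approximation of the symbol is needed. For the second, we differentiate the determinant along the symbols $e^{sg}$, $0\le s\le1$. This requires no exact factorization, star logarithm or BCH series. The result comes out in the desired gauge, and the explicit corner terms follow from a first-order computation.

\subsection{Notations}
\begin{itemize}
\item Matrices are indexed by $\mathbb Z$ and act on $\ell^2(\mathbb Z)$. The operator norm is $\|\cdot\|$ and the trace norm is $\|\cdot\|_1$.
\item $Q$, $P_n$ and $R$ project on the indices $j\le0$, $1\le j\le n$ and $j>n$, and $P=P_n+R$.
\item $T(X)=PXP$ and $T_n(X)=P_nXP_n$ act on the ranges of $P$ and $P_n$, and $\tr_nX=\tr T_n(X)$.
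\item For $0<\rho<1$, $W_\rho$ is the Banach algebra of matrices with $\|X\|_\rho=\sum_m\rho^{-|m|}\sup_j|X_{j+m,j}|<\infty$. The union $V=\bigcup_\rho W_\rho$ consists of the matrices of the symbols considered in Ref.~\cite{FM}.
\item For $f(y,p)$ of period $2\pi$ in $p$, we write $f=\sum_m(f)_me^{imp}$ and $\av f=(f)_0$. The parts with $m\ge0$ and $m<0$ are $f^+$ and $f^-$, and $\tilde f=f^+-f^-$.
\item Subscripts $y,p$ denote derivatives, $D=-i\partial_p$, and $\{f,h\}=f_yh_p-f_ph_y$.
\end{itemize}

\subsection{Overview of earlier results and methods}

Widom~\cite{W76} expressed the constant in the strong Szeg\H{o} theorem as a Fredholm determinant, which in the scalar Toeplitz case is given by the Helton--Howe--Pincus formula~\cite{HH}. We reach such a determinant by stripping off triangular factors, a device of Basor and Helton~\cite{BH}. The determinant in our Lemma~\ref{l:corner} is of the kind studied by Ehrhardt~\cite{E}. The cocycle and the algebra of pairs used to evaluate it are borrowed from the theory of loop groups~\cite[Chapter~6]{PS}. The particular form of the BCH formula in Lemma~\ref{l:BCH}, and its derivation, come from Ref.~\cite{FM}.

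More recently, Bradinoff and Duits~\cite{BD} combined the device of Ref.~\cite{BH} with the BCH formula for rough Toeplitz symbols. Klich and Rajagopal~\cite{KR} showed that the two corners decouple without translational invariance, and evaluated them in the Toeplitz case.

Matrices with slowly varying diagonals go back to Kac, Murdock and Szeg\H{o}~\cite{KMS}. The constant term of the determinant was found by Mejlbo and Schmidt~\cite{MS} and, for a different indexing, by Ehrhardt and Shao~\cite{ES}; see the survey~\cite{BLM}. Computing a logarithmic derivative from an approximate inverse built out of both factorizations is Widom's method for block Toeplitz matrices~\cite{W74}. He also obtained complete expansions for pseudodifferential operators on bounded domains~\cite{W85}. We know of no proof of the two theorems below other than that of Ref.~\cite{FM}.

Apart from the associativity of the Moyal product, we quote only three standard facts.
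\begin{enumerate}
\item[(F1)] For trace-class $K$, $\det(I+K)$ is multiplicative, invariant under similarity, and holomorphic (hence locally Lipschitz) in the trace norm. Along invertible paths it obeys Jacobi's formula $(\log\det F)'=\tr F'F^{-1}$. Moreover $\tr[S,K]=0$ for bounded $S$~\cite{Simon}.
\item[(F2)] For small $X,Y$ in a Banach algebra, $\log(e^Xe^Y)=X+\int_0^1\psi(e^{\ad_X}e^{\tau\ad_Y})Y\,d\tau$, where $\psi(w)=\frac{w\log w}{w-1}$ and $\ad_X=[X,\cdot]$ (the integral BCH formula; see, e.g., Ref.~\cite{Hall}).
\item[(F3)] Given a disc and a compact set in a plane domain, there is $\theta\in(0,1]$ with the following property. A holomorphic function bounded by $1$ on the domain and by $\delta\le1$ on the disc is bounded by $\delta^\theta$ on the compact set (the two-constants theorem~\cite{Ransford}).
\end{enumerate}

\subsection{The problem and the plan of the article}

The object of study is $\det T_n(A)$ for $A\in V$ and large $n$. Section~\ref{s:main} states the two theorems and compares them with the original statements. Sections~\ref{s:limit} and~\ref{s:slow} contain the proofs, which share only the elementary formulas \eqref{eq:blocks} and \eqref{eq:omega}. Appendix~\ref{a:nested} concerns the wording of the second theorem and is not used in either proof.

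\section{Main results}\label{s:main}

\subsection{The strong Szeg\H{o} formula}

\begin{definition}
Let $\psi_1(w)=2w\frac{w\log w+1-w}{(w-1)^2}$, which is analytic at $w=1$. For small $X,Y$ in a Banach algebra, set
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(X,Y)={}&\int_0^1\!\!\int_0^1e^{-s\,\ad_X}\psi_1(e^{\ad_X}e^{\tau\ad_Y})Y\,ds\,d\tau\\
&-\int_0^1\!\!\int_0^\tau e^{s\,\ad_X}e^{\ad_Y}\psi_1(e^{-\ad_Y}e^{-\tau\ad_X})X\,ds\,d\tau\,,
\end{split}
\end{equation}
$\Psi(X,Y)=-\Phi(-Y,-X)$, and
\begin{equation}\label{eq:Z}
Z(X,Y)=X+Y+\tfrac14[X,\Phi(X,Y)]+\tfrac14[\Psi(X,Y),Y]\,.
\end{equation}
A pair $X,Y\in V$ is \emph{admissible} if $\Phi(tX,tY)$ and $\Psi(tX,tY)$ continue holomorphically in $t$, as bounded operators, to a domain containing $0$ and $1$. Then $\Phi(X,Y)$, $\Psi(X,Y)$ and $Z(X,Y)$ denote the values at $t=1$.
\end{definition}

The function $\Phi$ is the $\Phi_{BCH}$ of Ref.~\cite{FM}. By Lemma~\ref{l:corner}, for an admissible pair all three values lie in $V$ and $Z(X,Y)$ is a logarithm of $e^Xe^Y$.

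\begin{theorem}\label{t:strong}
Let $A=e^{B^L_+}e^{B^L_-}=e^{B^R_-}e^{B^R_+}$, where $B_+^{L/R}\in V$ are lower triangular and $B_-^{L/R}\in V$ are upper triangular. Let $(B^L_+,B^L_-)$ and $(B^R_-,B^R_+)$ be admissible, with BCH logarithm
\begin{equation}\label{eq:branch}
\log A=Z(B^L_+,B^L_-)=Z(B^R_-,B^R_+)\,.
\end{equation}
Then, for some $\rho<1$ and a suitable branch of the left-hand side,
\begin{equation}\label{eq:strong}
\log\det T_n(A)=\tr_n\log A+\frac{E^R_{1/2}+E^L_{n+1/2}}2+O(\rho^n)\qquad(n\to\infty)\,,
\end{equation}
where, for $H\in\{L,R\}$,
\begin{equation}\label{eq:E}
E^H_{k+1/2}=\frac12\sum_{r>k\ge c}\Bigl[(B^H_+)_{rc}(d^H_-)_{cr}+(d^H_+)_{rc}(B^H_-)_{cr}\Bigr]
\end{equation}
and
\[
d^L_-=\Phi(B^L_+,B^L_-),\quad d^L_+=\Psi(B^L_+,B^L_-),\quad
d^R_+=\Phi(B^R_-,B^R_+),\quad d^R_-=\Psi(B^R_-,B^R_+)\,.
\]
\end{theorem}

\begin{remark}
This is Theorem~2.2 of Ref.~\cite{FM} in matrix notation, without the assumption that the symbol can be regularised. The $B_\pm^{L/R}$ are the matrices of the star logarithms of the factors, and $r=k+j$, $c=k+j-m$ turns \eqref{eq:E} into the double sum written there. The condition $S_\Phi$ of that paper asks for a radius of convergence in $t$ larger than $1$, which implies admissibility. It is printed for $\Phi$; we take it to cover $\Psi$ too, since $\Psi$ enters the formula on the same footing and is treated as a convergent series in the original proof.
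\end{remark}

\begin{remark}
The determination \eqref{eq:branch} of $\log A$ is the one used in Ref.~\cite{FM}, and it cannot be left arbitrary. For example, let $A$ differ from $I$ only by small elements $A_{01}=A_{10}=\delta>0$. Changing the branch at the eigenvalue $1+\delta$ shifts $\tr_n\log A$ by $\pi i$.
\end{remark}

\subsection{Expansion for slowly varying symbols}

\begin{definition}
$\mathcal S$ is the set of smooth functions $f(y,p)$ on $\mathbb R\times\mathbb R/(2\pi\mathbb Z)$ such that each $\partial_y^kf$ extends holomorphically in $p$ to a strip around the real axis, where it is bounded uniformly in $y$. For $f\in\mathcal S$ and $\nu>0$, $L_\nu(f)$ is the matrix with elements $(f)_{j-k}(\nu\frac{j+k}2)$. The corners of $T_n(L_\nu(f))$ sit at
\[
y_-=\tfrac\nu2\,,\qquad y_+=\nu(n+\tfrac12)\,.
\]
\end{definition}

\begin{definition}
An \emph{expression} in $g$ is a finite linear combination of terms built from copies of $g$ by products, derivatives and the projections $f\mapsto f^\pm$. It is \emph{plain} if it is a polynomial in $g$, $\tilde g$ and their derivatives.
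\end{definition}

Total derivatives can be moved between a bulk density $\mathcal D$ and the corners. The gauge chosen in Ref.~\cite{FM} is
\begin{equation}\label{eq:gauge}
\mathcal D[g]=g\int_0^1(\delta\mathcal D)[sg]\,ds\,,
\end{equation}
where $\delta\mathcal D$ is the Euler--Lagrange derivative of $\mathcal D$.

\begin{theorem}\label{t:slow}
There are universal expressions $\mathcal D^{(j)}$, $\mathcal C^{(j)}_\pm$ such that, for every $g\in\mathcal S$ and $N\ge1$,
\begin{equation}\label{eq:exp}
\begin{split}
\log\det T_n(L_\nu(e^g))={}&\sum_{j<N}\nu^j\Bigl[\frac1\nu\int_{y_-}^{y_+}\av{\mathcal D^{(j)}}\,dy+\av{\mathcal C_-^{(j)}}(y_-)+\av{\mathcal C_+^{(j)}}(y_+)\Bigr]\\
&+O(n\nu^N+\rho^n)
\end{split}
\end{equation}
for some $\rho<1$, uniformly for small $\nu$ and large $n$. They have the following properties.
\begin{enumerate}
\item $\mathcal D^{(2j-1)}=0$.
\item For $j\ge1$, $\mathcal D^{(2j)}$ is $g$ times a polynomial in the derivatives of $g$ of order at least two. Each monomial contains $\partial_y$ and $\partial_p$ exactly $2j$ times each. The total degree is therefore at most $2j+1\le3j$.
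\item Each term of $\mathcal C^{(j)}_\pm$ contains $\partial_y$ exactly $j$ times and $\partial_p$ at most $j+1$ times.
\end{enumerate}
The gauge condition \eqref{eq:gauge} holds at every order, and
\begin{gather}
\mathcal D^{(0)}=g\,,\qquad \mathcal D^{(2)}=-\tfrac1{12}\,g\,(g_{yy}g_{pp}-g_{yp}^2)\,,\label{eq:D}\\
\mathcal C_\pm^{(0)}=-\tfrac i4\,g\tilde g_p\,,\qquad
\mathcal C^{(1)}_\pm=\pm\tfrac1{24}\Bigl(2\tilde g_yg_p\tilde g_p+g_y\bigl(-1+3g_{pp}+2gg_{pp}+g_p^2-2\tilde g_p^2\bigr)\Bigr)\,.\label{eq:C}
\end{gather}
\end{theorem}

\begin{remark}
This is Theorem~2.3 of Ref.~\cite{FM}, which is stated for ``nice enough'' $g$. The sufficient conditions given there are smoothness in $y$, analyticity in $p$, zero star winding number along a flow, and regularisability. We keep only the first two. If $n\nu$ stays bounded, locally uniform bounds in $y$ suffice, because $g$ can be cut off without changing $T_n$.
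\end{remark}

\begin{remark}
The wording differs from the original in two places.

First, Ref.~\cite{FM} gives the degree of $\mathcal D^{(2j)}$ as $3j$; in the gauge \eqref{eq:gauge} it is smaller for $j\ge2$. Degree exactly $3j$ can be had in another gauge. With $w=(g_yg_p)^{j-1}g_{yp}^j$, add $g\{g,w\}=(gg_yw)_p-(gg_pw)_y$ to $\mathcal D^{(2j)}$ and $\pm gg_pw$ to $\mathcal C_\pm^{(2j-1)}$.

Second, Ref.~\cite{FM} describes $\mathcal C^{(j)}_\pm$ as polynomials in the derivatives of $g$ and $\tilde g$, although its recursion for the factors applies projections to products. Property~3 allows such projections. This is unavoidable: the claim that the $\mathcal C^{(j)}_\pm$ can be chosen plain is false for $j=2$ (Appendix~\ref{a:nested}).
\end{remark}

\section{Limit behavior of the determinant}\label{s:limit}

The trace norm of a matrix is at most the sum of the moduli of its elements. Hence, for $X\in W_\rho$,
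\begin{equation}\label{eq:blocks}
\|PXQ\|_1+\|QXP\|_1\le C\|X\|_\rho\,,\qquad \|RXQ\|_1+\|QXR\|_1\le C\rho^n\|X\|_\rho\,.
\end{equation}
For $X,Y\in V$, the difference
\begin{equation}\label{eq:TT}
T(XY)-T(X)T(Y)=PXQYP
\end{equation}
is thus trace class. It vanishes if $X$ is upper or $Y$ is lower triangular. Set
\begin{equation}\label{eq:omega}
\omega_k(X,Y)=\sum_{r>k\ge c}(X_{rc}Y_{cr}-Y_{rc}X_{cr})\,,\qquad\text{so that}\quad|\omega_k(X,Y)|\le C\|X\|_\rho\|Y\|\,.
\end{equation}
Writing out the diagonal elements gives
\begin{equation}\label{eq:traces}
\tr\bigl(T([X,Y])-[T(X),T(Y)]\bigr)=\omega_0(X,Y)\,,\qquad \tr_n[X,Y]=\omega_0(X,Y)-\omega_n(X,Y)\,.
\end{equation}
In view of \eqref{eq:Z}, we also set
\[
\Omega_k(X,Y)=\tfrac14\,\omega_k(X,\Phi(X,Y))+\tfrac14\,\omega_k(\Psi(X,Y),Y)\,.
\]

\subsection{The determinant attached to one factorization}

\begin{lemma}\label{l:BCH}
For small $X,Y$ in a Banach algebra, $Z(X,Y)=\log(e^Xe^Y)$.
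\end{lemma}
\begin{proof}
With $w=e^{\ad_X}e^{\tau\ad_Y}$ we have $\psi(w)-1=\frac12(1-w^{-1})\psi_1(w)$ and
\[
1-w^{-1}=\ad_X\int_0^1e^{-s\,\ad_X}ds+\ad_Y\int_0^\tau e^{-s\,\ad_Y}e^{-\ad_X}ds\,.
\]
So (F2) gives $\log(e^Xe^Y)-X-Y=\frac12[X,F_1(X,Y)]+\frac12[Y,F_2(X,Y)]$, where $F_1(X,Y)$ and $F_2(-Y,-X)$ are the two summands of \eqref{eq:Phi}, signs included. The left-hand side is odd under $(X,Y)\mapsto(-Y,-X)$, so it also equals $\frac12[Y,F_1(-Y,-X)]+\frac12[X,F_2(-Y,-X)]$. The average of the two formulas is \eqref{eq:Z}.
\end{proof}

\begin{lemma}\label{l:corner}
If $(X,Y)$ is admissible, then $\Phi(X,Y)$, $\Psi(X,Y)$ and $Z=Z(X,Y)$ lie in $V$, $e^Z=e^Xe^Y$, and
\begin{equation}\label{eq:corner}
\det\bigl(e^{T(X)}e^{T(Y)}e^{-T(Z)}\bigr)=e^{-\Omega_0(X,Y)}\,.
\end{equation}
\end{lemma}
\begin{proof}
Replace $(X,Y)$ by $(tX,tY)$ and write $\Phi_t,\Psi_t,Z_t$. We show that both sides of \eqref{eq:corner} are holomorphic in $t$ and agree for small $t$.

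Near $t=0$, $\Phi_t$ and $\Psi_t$ are bounded in some $W_\sigma$. By (F3), their $(j,k)$ elements are $O(\sigma^{\theta|j-k|})$ on a smaller domain that still contains $0$ and $1$. Summing over the diagonals, we see that $\Phi_t,\Psi_t,Z_t$ are holomorphic there with values in $W_\rho$, for $\sigma^\theta<\rho<1$.

Let $\mathcal A$ consist of the pairs $(B,S)$ with $B\in W_\rho$ and $S-T(B)$ trace class, normed by $\|B\|_\rho+\|S-T(B)\|_1$. By \eqref{eq:blocks} and \eqref{eq:TT} the componentwise product is continuous, so $\mathcal A$ is a Banach algebra for an equivalent norm. Put $\hat B=(B,T(B))$. The element $e^{t\hat X}e^{t\hat Y}e^{-\hat Z_t}$ of $\mathcal A$ is holomorphic in $t$. Its first component is $I$ for small $t$ by Lemma~\ref{l:BCH}, and hence for all $t$. Its second component therefore has a determinant, holomorphic in $t$.

Now let $t$ be small, and put $S=Z(tT(X),tT(Y))$ and $S'=T(Z_t)$. By Lemma~\ref{l:BCH}, the determinant is $\det(e^Se^{-S'})$. Evaluating $\Phi(t\hat X,t\hat Y)$ in $\mathcal A$ shows that $\Phi(tT(X),tT(Y))-T(\Phi_t)$ is trace class, and likewise for $\Psi$. These differences enter $S$ only inside commutators, which have zero trace. So \eqref{eq:Z} and \eqref{eq:traces} show that $S-S'$ is trace class, with
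\[
\tr(S-S')=-\Omega_0(tX,tY)\,.
\]
Finally, Jacobi's formula gives $\frac d{ds}\log\det(e^{sS}e^{-sS'})=\tr(S-S')$. Integrate from $0$ to $1$.
\end{proof}

\subsection{The Szeg\H{o} formula---proof of Theorem~\ref{t:strong}}

\begin{proof}
Write $\Omega^L_k=\Omega_k(B_+^L,B_-^L)$ and $\Omega^R_k=\Omega_k(B_-^R,B_+^R)$. By triangularity, half of the terms in each $\omega_k$ vanish, and comparison with \eqref{eq:E} gives
\[
\Omega^L_k=\tfrac12E^L_{k+1/2}\,,\qquad\Omega^R_k=-\tfrac12E^R_{k+1/2}\,.
\]
Let $F_\pm=e^{B^L_\pm}$. By \eqref{eq:TT}, $T(F_\pm)=e^{T(B^L_\pm)}$ has inverse $T(F_\pm^{-1})$, and
\begin{equation}\label{eq:K}
e^{T(B^R_-)}e^{T(B^R_+)}=T(A)=T(F_+)(I+K)T(F_-)\,,
\end{equation}
where
\[
K=(PF_+^{-1}PF_+Q)(QF_-PF_-^{-1}P)=(PF_+^{-1}Q)\,F_+QF_-\,(QF_-^{-1}P)\,.
\]
By \eqref{eq:blocks}, $K$ is trace class and $\|K-P_nKP_n\|_1=O(\rho^n)$. Since $T(F_+)$ is lower and $T(F_-)$ is upper triangular, the $n$-th section of the right-hand side of \eqref{eq:K} is the product of the three sections. Thus
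\[
\det T_n(A)=e^{\tr_n(B^L_++B^L_-)}\bigl(\det(I+K)+O(\rho^n)\bigr)\,.
\]
By \eqref{eq:Z} and \eqref{eq:traces}, the exponent is $\tr_n\log A-\Omega_0^L+\Omega_n^L$. By \eqref{eq:K}, $I+K$ is similar to
\[
\bigl(e^{T(B^R_-)}e^{T(B^R_+)}e^{-T(\log A)}\bigr)\bigl(e^{T(B^L_+)}e^{T(B^L_-)}e^{-T(\log A)}\bigr)^{-1}\,,
\]
so Lemma~\ref{l:corner} gives $\det(I+K)=e^{\Omega^L_0-\Omega^R_0}$. The two terms $\Omega_0^L$ cancel, leaving $\tr_n\log A+\Omega^L_n-\Omega^R_0$. This is \eqref{eq:strong}.
\end{proof}

\section{Matrices with slowly varying diagonals}\label{s:slow}

The class $\mathcal S$ is closed under products, derivatives, exponentials and the projections $f\mapsto f^\pm$. On formal power series in $\nu$ with coefficients in $\mathcal S$ we use the Moyal product
\begin{equation}\label{eq:star}
f\star h=f\exp\Bigl(\tfrac\nu2\bigl(\overleftarrow{\partial_y}\overrightarrow D-\overleftarrow D\overrightarrow{\partial_y}\bigr)\Bigr)h=fh-\epsilon\{f,h\}+O(\nu^2)\,,\qquad\epsilon=\tfrac{i\nu}2\,.
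\end{equation}
A bar denotes the substitution $\nu\mapsto-\nu$, which reverses the order of star products. We call a series \emph{balanced} if each term of order $\nu^j$ contains $\partial_y$ and $\partial_p$ exactly $j$ times each. All estimates below are uniform when the data range over a bounded subset of a finite-dimensional subspace of $\mathcal S$.

\subsection{Truncated products and traces}

\begin{lemma}\label{l:taylor}
Let $f,h\in\mathcal S$, $F_m=(f)_m(h)_{-m}$, and $\beta_m(z)=\frac{ze^{-mz/2}}{2\sinh(z/2)}=1-\frac m2z+(\frac{m^2}8-\frac1{24})z^2+\dots$ Then
\begin{align}
L_\nu(f)L_\nu(h)&\sim L_\nu(f\star h)\,,\label{eq:prod}\\
\omega_k(L_\nu(f),L_\nu(h))&\sim\sum_m\frac{\sinh(m\nu\partial_y/2)}{\sinh(\nu\partial_y/2)}F_m=\av{hDf}+O(\nu^2)\quad\text{at }y=\nu(k+\tfrac12)\,,\label{eq:omexp}\\
\tr_n\bigl(L_\nu(f)L_\nu(h)\bigr)&\sim\frac1\nu\int_{y_-}^{y_+}\sum_m\beta_m(\nu\partial_y)F_m\,dy\,.\label{eq:trexp}
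\end{align}
If the series are truncated before order $N$, the errors are $O(\nu^N)$ in operator norm, $O(\nu^N)$ and $O(n\nu^N)$, respectively, uniformly in $k$ and $n$.
\end{lemma}
\begin{proof}
The $(j,k)$ element of the product is $\sum_{l+m=j-k}(f)_l(y+\frac{\nu m}2)\,(h)_m(y-\frac{\nu l}2)$, with $y=\nu\frac{j+k}2$. Taylor expansion at $y$ gives \eqref{eq:prod}.

In \eqref{eq:omega}, the pairs with $r-c=m$ have midpoints $k+\frac12+l$, where $l=-\frac{m-1}2,\dots,\frac{m-1}2$. Since $\sum_le^{lz}=\sinh(mz/2)/\sinh(z/2)$, Taylor expansion gives \eqref{eq:omexp}.

The $j$-th diagonal element of the product is $\sum_mF_m(\nu j-\frac{\nu m}2)$. For a polynomial $F$, the value $F(\nu j-\frac{\nu m}2)$ is exactly the mean of $\beta_m(\nu\partial_y)F$ over $|y-\nu j|\le\frac\nu2$. Apply this to the Taylor polynomial of $F_m$ at $\nu j$ and sum over $j$ to get \eqref{eq:trexp}.

In all three cases the Taylor remainders are bounded by $\nu^N$ times a polynomial in the Fourier indices times an exponentially decaying factor, so they are summable.
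\end{proof}

\subsection{Formal factorization and approximate inverse}

\begin{lemma}\label{l:formal}
Let $G\in\mathcal S$ and $a=e^G$.
\begin{enumerate}
\item There is a balanced series $\Gamma=G+\epsilon\{G^-,G^+\}+O(\nu^2)$ of expressions in $G$ such that $u=e^{-\Gamma^+}$ and $v=e^{-\Gamma^-}$ satisfy $v\star a\star u=1=\bar u\star a\star\bar v$.
\item The star inverse of $a$ is $b=u\star v=\bar v\star\bar u=e^{-G}\sum_j\nu^jr_j[G]$. The sum is balanced and even in $\nu$, and $r_j$ is a polynomial in the derivatives of $G$ of order at least two. Moreover $r_0=1$ and $r_2=-\frac14(G_{yy}G_{pp}-G_{yp}^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:star}, $v\star a\star u$ is $e^{G-\Gamma}$ times a balanced series of polynomials in the derivatives of $G$ and $\Gamma^\pm$, starting with $1$. Taking logarithms, $v\star a\star u=1$ becomes
\begin{equation}\label{eq:Gamma}
\Gamma=G+\epsilon\bigl(\{\Gamma^-,G\}+\{G,\Gamma^+\}-\{\Gamma^-,\Gamma^+\}\bigr)+O(\nu^2)\,.
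\end{equation}
This determines each coefficient of $\Gamma$ from the previous ones. Applying the bar gives the second identity. It follows that $b=u\star v=\bar v\star\bar u=\bar b$.

Solving $a\star b=1$ order by order shows that $e^Gb$ is a balanced series of universal polynomials in the derivatives of $G$. This recursion makes sense for any smooth $G$ on $\mathbb R^2$. If $\ell$ is a linear function, \eqref{eq:star} gives $e^\ell\star f=e^\ell e^{-\epsilon\{\ell,\cdot\}}f$ and $f\star e^\ell=e^\ell e^{\epsilon\{\ell,\cdot\}}f$. Hence $e^\ell\star e^{-\ell}=1$ and $e^\ell\star f\star e^\ell=e^{2\ell}f$. The inverse of $e^{G+2\ell}$ is therefore $e^{-2\ell}b$, that is, $r_j[G+2\ell]=r_j[G]$. So no first derivative occurs in $r_j$. At a point where $G_y=G_p=0$, the order $\nu^2$ of $a\star b=1$ reads $r_2+\frac14(G_{yy}G_{pp}-G_{yp}^2)=0$.
\end{proof}

Fix $N$. Sans-serif letters denote the matrices $L_\nu(\cdot)$ of the corresponding series, truncated before order $N$. Thus $\mU,\bar\mU$ are lower triangular and $\mV,\bar\mV$ are upper triangular.

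\begin{lemma}\label{l:jacobi}
Let $G,\phi\in\mathcal S$, $a=e^G$ and $\dot a=\phi e^G$. For small $\nu$ and large $n$, $T_n(\ma)$ is invertible and, for some $\rho<1$,
\begin{equation}\label{eq:jacobi}
\tr\bigl(T_n(\ma)^{-1}T_n(\dot\ma)\bigr)=\tr_n(\mb\dot\ma)-\omega_0(\mU,\mV\dot\ma)+\omega_n(\bar\mV,\bar\mU\dot\ma)+O(n\nu^N+n\rho^n)\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $\approx$ for equality up to $O(\nu^N+\rho^n)$ in operator norm, and put
\[
M=\mb-\mU Q\mV-\bar\mV R\bar\mU\,.
\]
By \eqref{eq:prod}, $\mb\approx\mU\mV\approx\bar\mV\bar\mU$. Triangularity and \eqref{eq:blocks} give
\[
MQ\approx\mU(I-Q)\mV Q-\bar\mV R\bar\mU Q\approx0\,,\qquad MR\approx\bar\mV(I-R)\bar\mU R-\mU Q\mV R\approx0\,,
\]
so $MP_n\approx M$.

Series without negative Fourier modes form a subalgebra, in which $u$ is invertible. Its inverse is $v\star a$, so $Q\mV\ma P_n\approx0$. In the same way $R\bar\mU\ma P_n\approx0$. Hence
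\[
T_n(M)T_n(\ma)\approx P_nM\ma P_n\approx P_n\mb\ma P_n\approx P_n\,.
\]
So $T_n(\ma)$ is invertible, $T_n(\ma)^{-1}\approx T_n(M)$, and the left-hand side of \eqref{eq:jacobi} is $\tr_n(M\dot\ma)$ within the stated error. Finally, for bounded $Y$, triangularity and \eqref{eq:blocks} give $\tr_n(\mU QY)=\omega_0(\mU,Y)+O(\rho^n)$ and $\tr_n(\bar\mV RY)=-\omega_n(\bar\mV,Y)+O(\rho^n)$.
\end{proof}

\subsection{The expansion---proof of Theorem~\ref{t:slow}}

\begin{proof}
Take $G=sg$ and $\phi=g$. By Jacobi's formula, the integral of \eqref{eq:jacobi} over $0\le s\le1$ is $\log\det T_n(L_\nu(e^g))$. By \eqref{eq:omega} and \eqref{eq:prod}, the products inside $\omega_0$ and $\omega_n$ can be replaced by the matrices of $v\star\dot a$ and $\bar u\star\dot a$. Then \eqref{eq:omexp} and \eqref{eq:trexp} give \eqref{eq:exp}, with a slightly larger $\rho$.

\emph{Structure of the terms.} The non-constant terms of $\beta_m$ give total derivatives in $y$, which we assign to the corners. The bulk density is then $\int_0^1b\,\dot a\,ds$, that is,
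\begin{equation}\label{eq:Dj}
\mathcal D^{(j)}=g\int_0^1r_j[sg]\,ds\,.
\end{equation}
Lemma~\ref{l:formal} yields properties 1 and 2 and formula \eqref{eq:D}.

Every corner term has the form $\nu^k\partial_y^k\av{h\,q(D)f}$, where $q$ is a polynomial of degree at most $k+1$ and $(f,h)$ is one of $(b,\dot a)$, $(u,v\star\dot a)$, $(\bar v,\bar u\star\dot a)$. In each pair, $f$ and $h$ are balanced series of expressions multiplied by reciprocal exponentials, with exponents $\mp G$, $\mp G^+$ and $\mp G^-$ respectively. The exponentials cancel, and what remains is polynomial in $s$ at each order. This is property~3.

\emph{The first corner terms.} We work modulo $\nu^2$. Then $b=e^{-sg}$, so $\av{\dot aDb}=0$ and $\av{\dot aD^2b}=-\av{sg_p^2+s^2gg_p^2}$. After integration over $s$, \eqref{eq:trexp} contributes at $y_\pm$
\begin{equation}\label{eq:C1}
\mp\frac\nu{24}\partial_y\bigl\langle g+\tfrac32g_p^2+gg_p^2\bigr\rangle=\pm\frac\nu{24}\bigl\langle g_y(-1+3g_{pp}+2gg_{pp}+g_p^2)\bigr\rangle\,.
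\end{equation}
Next, $(v\star a)\star u=1$ and $\{1/u,u\}=0$ imply $u\cdot(v\star a)=1+O(\nu^2)$. The Leibniz rule for the bracket then gives
\begin{equation}\label{eq:uv}
u\cdot(v\star\dot a)=g\,u\cdot(v\star a)+\epsilon\,e^{G-\Gamma}\{\Gamma^-,g\}+O(\nu^2)=g+\epsilon\{\Gamma^-,g\}+O(\nu^2)\,.
\end{equation}
The same holds with $(u,v,\Gamma^-)$ replaced by $(\bar v,\bar u,\bar\Gamma^+)$. Let $\kappa=\{g^-,g^+\}$, so that $\Gamma=sg+\epsilon s^2\kappa$ and $\bar\Gamma=sg-\epsilon s^2\kappa$. By \eqref{eq:omexp} and $\av{gDf^\pm}=-\av{fDg^\mp}$, the terms $-\omega_0$ and $\omega_n$ in \eqref{eq:jacobi} are
\begin{align}
\bigl\langle(g+\epsilon\{\Gamma^-,g\})\,D\Gamma^+\bigr\rangle&=\tfrac s2\av{gD\tilde g}+\epsilon s^2\av{\kappa D\tilde g}\,,\label{eq:left}\\
-\bigl\langle(g+\epsilon\{\bar\Gamma^+,g\})\,D\bar\Gamma^-\bigr\rangle&=\tfrac s2\av{gD\tilde g}-\epsilon s^2\av{\kappa D\tilde g}\,.\notag
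\end{align}
Their integrals over $s$ are $-\frac i4\av{g\tilde g_p}\mp\frac\nu6\av{\kappa\tilde g_p}$ at $y_\pm$. Since $2\kappa=g_y\tilde g_p-g_p\tilde g_y$, adding \eqref{eq:C1} gives \eqref{eq:C}.

\emph{The gauge.} Let $\nu=1/n$, and let $\phi\in\mathcal S$ have compact support in $0<y<1$. Integrate \eqref{eq:jacobi} along $G=g+s\phi$; the corner terms vanish. Since $T_n(\ma)$ is invertible for $G$ in the triangle with vertices $0,g,g+\phi$, the result is the difference of the expansions \eqref{eq:exp} for $g+\phi$ and $g$. Comparing powers of $\nu$,
\[
\int\av{\mathcal D^{(j)}[g+\phi]-\mathcal D^{(j)}[g]}\,dy=\int_0^1\!\!\int\av{\phi\,r_j[g+s\phi]}\,dy\,ds\,.
\]
The part linear in $\phi$ says that $\delta\mathcal D^{(j)}=r_j$, so \eqref{eq:Dj} is \eqref{eq:gauge}.
\end{proof}

\section{Discussion}

A regularisation has to modify the matrix at infinity while keeping control of both factorizations. Lemma~\ref{l:corner} avoids this because the two factorizations are deformed separately, and the deformed products need not agree. Its proof uses nothing about $\Phi$ and $\Psi$ beyond their analyticity and the fact that they are power series satisfying Lemma~\ref{l:BCH}. Any other such pair gives an equally valid corner formula.

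For slowly varying scalar symbols, the path $e^{sg}$ does preserve both factorizations, at least as formal series. This is why Jacobi's formula suffices, however large $g$ is. For matrix-valued symbols the factorizations may fail to exist along that path, and the argument of Section~\ref{s:slow} would need further input.

\appendix
\section{Nested projections at second order}\label{a:nested}

\begin{proposition}
With $\kappa=\{g^-,g^+\}$, the mean $\av{\mathcal C^{(2)}_-}$ equals $-\frac18\av{\kappa D\kappa^+}$ plus the mean of a plain expression. There is no expansion of the form \eqref{eq:exp} in which all densities are plain and $\mathcal D^{(3)}=0$.
\end{proposition}
\begin{proof}
Write $\equiv$ for equality up to the mean of a plain expression. The contributions of $\tr_n(\mb\dot\ma)$ are plain. So are the $\nu^2$ coefficients of the remainders in \eqref{eq:omexp}, \eqref{eq:Gamma} and \eqref{eq:uv}. Indeed, they consist of second-order terms evaluated at $\Gamma=G$ and, in \eqref{eq:uv}, a multiple of $\kappa^2$. It remains to expand the left-hand side of \eqref{eq:left} one order further. By \eqref{eq:Gamma},
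\[
\Gamma=sg+\epsilon s^2\kappa+\epsilon^2\bigl(s^3\{\kappa^-,g^-\}+s^3\{g^+,\kappa^+\}+w\bigr)+O(\nu^3)
\]
with $w$ plain, and $\av{gDw^+}=-\av{wDg^-}\equiv0$. The coefficient of $\epsilon^2$ is therefore
\[
\equiv s^3\bigl\langle\kappa D\kappa^+-\{g^+,\kappa^+\}Dg+\{\kappa^-,g\}Dg^+\bigr\rangle\equiv2s^3\av{\kappa D\kappa^+}\,.
\]
In the last step we used $\kappa^-=\kappa-\kappa^+$ and the pointwise identity
\[
\{g^+,\kappa^+\}Dg+\{\kappa^+,g\}Dg^++\{g,g^+\}D\kappa^+=0\,.
\]
Since $\epsilon^2=-\nu^2/4$, integration over $s$ proves the first claim.

Suppose that a plain expansion with $\mathcal D^{(3)}=0$ exists. Take $g$ supported in $|y|<\frac12$ and $\nu=1/n$, and expand around $y=0$ both that expansion and ours. Comparing the coefficients of $\nu^2$ gives $\av{\kappa D\kappa^+}\equiv0$ at $y=0$. Now choose integers $|k|<l$ and, near $y=0$,
\[
g=y\bigl(\alpha_1e^{-i(l-k)p}+\alpha_2e^{-i(l+k)p}\bigr)+\alpha_3e^{ilp}\,,
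\]
with amplitudes as small as we like. The splitting into $g^-$ and $g^+$ has the same form for all $|k|<l$. So, in the mean of a plain expression, the coefficient of $\alpha_1\alpha_2\alpha_3^2$ is a polynomial in $(k,l)$. But $\kappa=il\alpha_3(\alpha_1e^{ikp}+\alpha_2e^{-ikp})$, so that
\[
\av{\kappa D\kappa^+}=-l^2|k|\,\alpha_1\alpha_2\alpha_3^2\,,
\]
which is not polynomial in $(k,l)$ on that set.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FM} M.~Fagotti and V.~Mari\'c, \emph{Asymptotic behaviour of determinants through the expansion of the Moyal star product}, arXiv:2406.12781.

\bibitem{W76} H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. \textbf{21} (1976), 1--29.

\bibitem{HH} J.~W.~Helton and R.~E.~Howe, \emph{Integral operators: commutators, traces, index and homology}, in Lecture Notes in Math. 345, Springer, 1973.

\bibitem{BH} E.~Basor and J.~W.~Helton, \emph{A new proof of the Szeg\H{o} limit theorem and new results for Toeplitz operators with discontinuous symbol}, J. Operator Theory \textbf{3} (1980), 23--39.

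\bibitem{E} T.~Ehrhardt, \emph{A generalization of Pincus' formula and Toeplitz operator determinants}, Arch. Math. \textbf{80} (2003), 302--309.

\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{BD} N.~Bradinoff and M.~Duits, \emph{On Toeplitz determinants and CUE linear statistics with slow Fourier decay}, arXiv:2608.13182.

\bibitem{KR} I.~Klich and R.~Rajagopal, \emph{An elementary approach to the Szeg\H{o} theorems}, arXiv:2610.12724.

\bibitem{KMS} M.~Kac, W.~L.~Murdock and G.~Szeg\H{o}, \emph{On the eigenvalues of certain Hermitian forms}, J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{MS} L.~C.~Mejlbo and P.~F.~Schmidt, \emph{On the eigenvalues of generalized Toeplitz matrices}, Math. Scand. \textbf{10} (1962), 5--16.

\bibitem{ES} T.~Ehrhardt and B.~Shao, \emph{Asymptotic behavior of variable-coefficient Toeplitz determinants}, J. Fourier Anal. Appl. \textbf{7} (2001), 71--92.

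\bibitem{BLM} A.~Bourget, A.~Alvarez Loya and T.~McMillen, \emph{Spectral asymptotics for Kac--Murdock--Szeg\H{o} matrices}, arXiv:1610.00084.

\bibitem{W74} H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. \textbf{13} (1974), 284--322.

\bibitem{W85} H.~Widom, \emph{Asymptotic Expansions for Pseudodifferential Operators on Bounded Domains}, Lecture Notes in Math. 1152, Springer, 1985.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Hall} B.~C.~Hall, \emph{Lie Groups, Lie Algebras, and Representations}, 2nd ed., Springer, 2015.

\bibitem{Ransford} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
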